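\documentclass[11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\erfc}{\operatorname{erfc}}

\begin{document}

\title{The Stefan problem preserves no power concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\alpha<1$ and every dimension $n\ge 2$, we construct smooth $\alpha$-concave initial data for the one-phase Stefan problem whose liquid region is non-convex at all small positive times. This was known for $\alpha<1/2$ in the plane, and the range $\alpha<1$ is optimal for solutions which are classical up to time zero. For weak solutions we show that $\alpha$-concavity with $\alpha\ge1$ does not preserve convexity either, and that the loss can be permanent.
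\end{abstract}

\maketitle

\section{Introduction}

The one-phase Stefan problem describes the melting of ice held at temperature zero. At time $t$ the water occupies a domain $\Omega_t\subset\R^n$ and has temperature $u>0$, where
\begin{equation}\label{heat}
u_t=\Delta u \ \text{ in } \Omega_t, \qquad u=0 \ \text{ on } \partial\Omega_t.
\end{equation}
The boundary advances into the ice with normal speed $|\nabla u|$. Where $\nabla u\neq0$, this \emph{Stefan condition} is equivalent to
\begin{equation}\label{stefan}
u_t=|\nabla u|^2 \ \text{ on } \partial\Omega_t.
\end{equation}
One prescribes a bounded domain $\Omega_0$ and a temperature $u_0$ which is positive in $\Omega_0$ and zero on $\partial\Omega_0$. For the general theory see \cite{F,FK,H,M}.

On a fixed convex domain the heat flow preserves log concavity, by Brascamp-Lieb \cite{BL}, and Ishige-Salani-Takatsu \cite{IST} determined all the notions of concavity that it preserves. For the porous medium equation, Daskalopoulos-Hamilton-Lee \cite{DHL} proved that $1/2$-concavity of the pressure is preserved, so that the support stays convex. With smaller exponents the support can lose its convexity \cite{IS,CW2}, and the $p$-Laplacian evolution has a similar threshold \cite{CW3}. Chau-Weinkove \cite{CW1} asked whether any concavity condition is preserved by the Stefan problem (see also Daskalopoulos-Lee \cite{DL}). For $n=2$ and each $\alpha\in[0,1/2)$ they found smooth $\alpha$-concave data for which $\Omega_t$ becomes non-convex at once. As far as we know this is the best result to date, and it leaves room for a threshold at $\alpha=1/2$, as for the porous medium equation.

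We show that there is no threshold. Instantaneous loss of convexity occurs for every $\alpha<1$, in every dimension $n \ge 2$.

We use the notion of solution from \cite{CW1}. For $k\ge2$, a \emph{nondegenerate $C^k$ solution} on $[0,T]$ consists of a relatively open set $\Omega\subset\R^n\times[0,T]$, whose time slices $\Omega_t$ are bounded domains, and a function $u\in C^k(\ov\Omega)$, positive on $\Omega$. They are required to take the initial values $(\Omega_0,u_0)$ and to satisfy \eqref{heat} and \eqref{stefan}, with $\nabla u\ne0$ on each $\partial\Omega_t$. Here $C^k$ is meant in the parabolic sense, with a time derivative counting twice.

For $\alpha\in\R$, a positive $C^2$ function $v$ on a convex domain is \emph{$\alpha$-concave} if
\begin{equation}\label{alphaconcave}
v\,D^2v-(1-\alpha)\nabla v\otimes\nabla v\le0 .
\end{equation}
For $\alpha>0$ this says that $v^\alpha$ is concave, and for $\alpha=0$ that $\log v$ is concave. The condition becomes stronger as $\alpha$ increases, and it always implies that the superlevel sets of $v$ are convex.

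\begin{theorem}\label{main}
Let $n\ge2$ and $\alpha<1$. There are a bounded convex domain $\Omega_0\subset\R^n$ with smooth boundary and a function $u_0\in C^\infty(\ov\Omega_0)$, positive in $\Omega_0$ and zero on $\partial\Omega_0$, such that:
\begin{enumerate}
\item[(i)] $u_0$ is $\alpha$-concave on $\Omega_0$.
\item[(ii)] $\nabla u_0\neq0$ on $\partial\Omega_0$, and $u_0$ satisfies the compatibility conditions of all orders.
\item[(iii)] For each $k\ge2$ there is $T>0$ such that the Stefan problem with data $(\Omega_0,u_0)$ has a unique nondegenerate $C^k$ solution on $[0,T]$, and
$$\Omega_t \text{ is non-convex for every } t\in(0,T].$$
For these $t$, the function $u(\cdot,t)$ has a non-convex superlevel set, so it is not $\beta$-concave for any $\beta\in\R$.
\end{enumerate}
\end{theorem}

The range of $\alpha$ cannot be enlarged. Indeed, the data of a nondegenerate $C^2$ solution satisfy $\Delta u_0=|\nabla u_0|^2>0$ on $\partial\Omega_0$, so $u_0$ is not concave, and hence not $\alpha$-concave for any $\alpha\ge1$. To treat $\alpha\ge1$ one has to use weak solutions, which we recall in Section \ref{sectionthin}. Our second theorem covers this case.

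\begin{theorem}\label{second}
Let $n\ge2$ and $t_0>0$, and let $G:[0,1]\to[0,\infty)$ be continuous and strictly increasing with $G(0)=0$. There is a real analytic function $q<1$ on $\R^n$ with $D^2q<0$ such that $\Omega_0=\{q>0\}$ is bounded and nonempty, and the weak solution with initial temperature $u_0=G(q)$ satisfies
$$\Omega_t \text{ is non-convex for every } t\ge t_0.$$
\end{theorem}

Some comments on these results:
\begin{enumerate}
\item With $G(s)=s^{1/\alpha}$, Theorem \ref{second} gives $\alpha$-concave data for any $\alpha>0$. More generally, given any continuous strictly increasing $F$ on an interval $(0,a)$, we can make $F(u_0)$ concave: take $F(G(s))$ to be affine in $s$ if $F(0+)$ is finite, and affine in $\log s$ otherwise. So no $F$-concavity in the sense of \cite{IST} keeps $\Omega_t$ convex. We do not claim that the loss in Theorem \ref{second} is instantaneous.

\item In the examples of \cite{CW1}, the initial speed $|\nabla u_0|$ is strongly convex along a segment of $\partial\Omega_0$. This cannot happen for $\alpha\ge1/2$, since \eqref{alphaconcave} then forces the speed to be concave along any such segment. In our example $\partial\Omega_0$ has a flat face, along which $u_0$ agrees to infinite order with a planar traveling wave. The non-convexity is therefore invisible in the Taylor expansion at $t=0$.

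\item The mechanism in Theorem \ref{main} is to tilt the level sets of $u_0$ above a small piece of the face, by an angle $\ve\varphi(y/\ell)$ at height $y$. At times comparable to $\ell^2$ this bends the free boundary in the non-convex direction, by an amount of order $\ve^2\int2\varphi\varphi'$. To keep $u_0$ $\alpha$-concave we must also curve the level sets, which has an opposite effect of order $\ve^2(1-\alpha)^{-1}\int s(\varphi')^2$. A logarithmic cutoff $\varphi$ makes the second effect much smaller than the first. Infinitely many such pieces, one for each time scale, then account for all small $t$.
\end{enumerate}

The paper is organized as follows. Section \ref{prelim} recalls the short time existence theorem and proves two lemmas in one variable. We build the initial data in Section \ref{sectionconstruct}, and prove Theorem \ref{main} in Section \ref{sectionbreak} by a barrier argument for the time integral of $u$. Section \ref{sectionthin}, which is independent of Sections \ref{prelim}--\ref{sectionbreak}, proves Theorem \ref{second}.

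\section{Preliminaries}\label{prelim}

Points of $\R^n$ are written $X=(x,y)$ with $x=(x_1,\dots,x_{n-1})$. We write $\partial_1=\partial/\partial x_1$, and $f_\xi$, $f_{\xi\xi}$ for derivatives along a constant vector $\xi$. The ball of radius $r$ about the origin is $B_r$, and $C$ denotes a constant which may change from line to line.

\subsection{Compatibility conditions and short time existence}

Differentiate the identity $u=0$ repeatedly along a boundary path with velocity $-\nabla u$, and replace $\partial_t$ by $\Delta$. After $k$ steps this gives the \emph{$k$th compatibility condition}
\begin{equation}\label{compat}
\mathcal C_k[u_0]:=\Delta^ku_0+F_k[u_0]=0\quad\text{on }\partial\Omega_0,
\end{equation}
where $F_k[u_0]$ is a universal polynomial in the derivatives of $u_0$ of order at most $2k-1$. For example, $\mathcal C_1[u_0]=\Delta u_0-|\nabla u_0|^2$. The traveling wave $e^{y+t}-1$ solves \eqref{heat} and \eqref{stefan} on $\{y>-t\}$, and hence
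\begin{equation}\label{wave}
\mathcal C_k[e^y-1]=0 \ \text{ on } \{y=0\}, \quad \text{for all } k\ge1.
\end{equation}

We need Hanzawa's theorem \cite{H} (see also \cite{M}), in the form recorded in \cite[Theorem 2.1]{CW1}.

\begin{theorem}\label{existence}
Let $\Omega_0$ be a bounded domain with smooth connected boundary. Let $u_0\in C^\infty(\ov\Omega_0)$ be positive in $\Omega_0$, with $u_0=0$ and $\nabla u_0\ne0$ on $\partial\Omega_0$. For each $k\ge2$ there is $N(k)$ such that, if the first $N(k)$ compatibility conditions hold, then for small $T>0$ there is a unique nondegenerate $C^k$ solution on $[0,T]$ with data $(\Omega_0,u_0)$.
\end{theorem}

\subsection{Two lemmas in one variable}

Fix a smooth nondecreasing $\theta:\R\to[0,1]$ with $\theta(0)=0$, $\theta(1)=1$ and $\theta'$ compactly supported in $(0,1)$.

\begin{lemma}\label{flat}
Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\omega(r)=O(r^m)$ as $r\to0$ for every $m$. Then there is $\zeta\in C^\infty([0,\infty))$, vanishing to infinite order at $0$, with $\zeta^2\ge\omega$.
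\end{lemma}

\begin{proof}
For $r>0$ put
$$\zeta(r)=\int_1^2\sqrt{\omega(rs)}\,\theta'(s-1)\,ds=\frac1r\int_r^{2r}\sqrt{\omega(s)}\,\theta'(s/r-1)\,ds.$$
The first formula gives $\zeta\ge\sqrt\omega$. The second shows that $\zeta$ is smooth for $r>0$, with $|\zeta^{(i)}(r)|\le C_ir^{-i}\sqrt{\omega(2r)}$, and this tends to zero as $r\to0$.
\end{proof}

For $f\in C_c^\infty((0,1))$, let $H^f(s,\tau)$ be the solution of
\begin{equation}\label{defH}
H_\tau-H_{ss}=f(s)\ \text{ for } s,\tau>0,\qquad H(0,\tau)=H(s,0)=0,
\end{equation}
obtained by odd reflection in $s$ and Duhamel's formula. It is smooth, and it and its derivatives are bounded on bounded $\tau$-intervals. Differentiating the heat kernel gives
\begin{equation}\label{flux}
H^f_s(0,\tau)=\int_0^1 f(s)\int_0^\tau\frac{s\,e^{-s^2/4\tau'}}{2\sqrt\pi\,(\tau')^{3/2}}\,d\tau'\,ds=\int_0^1f(s)\,\erfc\Big(\frac{s}{2\sqrt\tau}\Big)ds,
\end{equation}
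where $\erfc(a)=\frac2{\sqrt\pi}\int_a^\infty e^{-b^2}db$. The next lemma is the reason that every $\alpha<1$ can be reached.

\begin{lemma}\label{logcut}
Given $\Lambda>0$, there are $M\ge4$ and a smooth nondecreasing $\varphi:\R\to[0,1]$, with $\varphi'$ compactly supported in $(1/M,1)$ and $\varphi(0)=0$, such that the function
\begin{equation}\label{defpsi}
\psi(s)=2\varphi(s)\varphi'(s)-\Lambda s\,\varphi'(s)^2
\end{equation}
satisfies $H^\psi_s(0,\tau)\ge1/4$ for all $\tau\ge1$.
\end{lemma}

\begin{proof}
Take the standard logarithmic cutoff $\varphi(s)=\theta(1+\log s/\log M)$, with $\varphi=0$ for $s\le0$. Then
$$\int_0^12\varphi\varphi'\,ds=1,\qquad \int_0^1s(\varphi')^2ds=\frac1{\log M}\int_0^1(\theta')^2 .$$
Choose $M\ge 4$ so that the last quantity is at most $1/(10\Lambda)$. For $s\in[0,1]$ and $\tau\ge1$ we have $1\ge\erfc(s/2\sqrt\tau)\ge1-1/\sqrt\pi>2/5$. Now \eqref{flux} gives $H_s^\psi(0,\tau)\ge2/5-1/10$.
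\end{proof}

\section{Construction of the initial data}\label{sectionconstruct}

Let $\gamma(s)=\int_1^se^{-1/(r-1)}dr$ for $s>1$ and $\gamma(s)=0$ for $s\le1$. This is a smooth convex function with $0\le\gamma'<1$. Define
$$\rho(X)=y-\gamma(|X|^2),\qquad \lambda(X)=\gamma'(|X|^2),\qquad \Omega_0=\{\rho>0\}.$$
(A similar description of a domain with a flat side is used in \cite{CW3}.) We have
\begin{equation}\label{rhoconcave}
D^2\rho\le-2\lambda I,
\end{equation}
$\rho=y$ on $\ov B_1$, and $\rho\to-\infty$ at infinity. Since $\rho$ is concave and $\max\rho\ge1$, its gradient is nonzero on the compact collars
$$K_r=\{0\le\rho\le r\},\qquad 0<r\le1/2.$$
So $\Omega_0$ is a bounded convex domain with smooth boundary, and $\Omega_0\cap B_1=\{y>0\}\cap B_1$.

We first find compatible data near $\partial\Omega_0$ which equal the traveling wave near the origin and are a function of a concave function. As in \cite{CW1}, the compatibility conditions are solved by adjusting the even Taylor coefficients one at a time. The difficulty is to keep concavity at the edge of the flat face.

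\begin{proposition}\label{background}
There are $r_0>0$, a function $v\in C^\infty(K_{r_0})$, and a smooth function $V$ defined near the range of $v$, with $V(0)=0$ and $V'(0)=1$, such that:
\begin{enumerate}
\item[(a)] $D^2v\le0$ and $v=\rho+O(\rho^2)$, with $v>0$ where $\rho>0$.
\item[(b)] $V(v)$ satisfies \eqref{compat} for all $k\ge1$.
\item[(c)] On $K_{r_0}\cap B_{1/2}$, the function $v$ depends only on $y$, and $V(v)=e^y-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $K=K_{1/2}$. Let $\mathcal I$ be the set of $b\in C^\infty(K)$ such that, for every $m\ge2$, the function $b$ and each of its derivatives is bounded by a constant times $\lambda^{1-1/m}$. This is an ideal of $C^\infty(K)$, closed under differentiation, and its elements vanish on $K\cap\ov B_1$. For $s>1$ in a bounded interval we have $|\gamma^{(i)}(s)|\le C_i(s-1)^{-2i}\gamma'(s)$ for all $i\ge0$. Hence $\rho-y\in\mathcal I$.

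\smallskip
\emph{Step 1: the formal series.} We choose $b_1,b_2,\ldots\in\mathcal I$ so that, with $\sigma_k=\rho+\sum_{i=1}^kb_i\rho^{2i}$, the function $e^{\sigma_k}-1$ satisfies the first $k$ compatibility conditions. Suppose that $\sigma_{k-1}$ has been found, starting from $\sigma_0=\rho$. Since $\sigma_{k-1}-y\in\mathcal I$, we have $e^{\sigma_{k-1}}-e^y\in\mathcal I$, and so
$$\mathcal C_k[e^{\sigma_{k-1}}-1]-\mathcal C_k[e^y-1]\in\mathcal I.$$
By \eqref{wave}, $\mathcal C_k[e^y-1]=y\,c_k(y)$ for a smooth function $c_k$. Using $y-\rho\in\mathcal I$ again,
$$\mathcal C_k[e^{\sigma_{k-1}}-1]=\rho\,c_k(y)+a_k,\quad\text{with } a_k\in\mathcal I.$$
Adding $b_k\rho^{2k}$ to $\sigma_{k-1}$ does not change the derivatives of $e^{\sigma_{k-1}}$ of order less than $2k$ on $\partial\Omega_0$, and it adds $(2k)!\,b_k|\nabla\rho|^{2k}$ to $\Delta^ke^{\sigma_{k-1}}$ there. So we may take $b_k=-a_k/((2k)!\,|\nabla\rho|^{2k})\in\mathcal I$.

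By Borel's construction, if $\chi\in C_c^\infty(\R)$ equals $1$ near $0$ and $\delta_k\to0$ fast enough, then
$$S(X,r)=\sum_{k\ge1}b_k(X)\,r^{2k}\chi(r/\delta_k)$$
is smooth on $K\times\R$, with Taylor series $\sum b_kr^{2k}$ at $r=0$. It vanishes for $X\in\ov B_1$.

\smallskip
\emph{Step 2: the error term.} Put $E=|\nabla_XS|+|\nabla_XS_r|+|D^2_XS|$. For each $m\ge2$ and $0\le r\le1$, Taylor's theorem and Young's inequality give
$$E(X,r)\le C_m\big(r\lambda^{1-1/m}+r^m\big)\le\lambda(X)+C_m'r^m .$$
So Lemma \ref{flat} applies to $\omega(r)=\sup\{(E(X,r')-\lambda(X))_+ : X\in K,\ 0\le r'\le r\}$. We obtain a function $\eta=\zeta^2$, vanishing to infinite order at $0$, with
\begin{equation}\label{Ebound}
E(X,r)\le\lambda(X)+\eta(r).
\end{equation}
Let $P(X)=\gamma(4|X|^2)$ and $\mu(X)=\gamma'(4|X|^2)$. Then $P=0$ on $B_{1/2}$, and on $K$ we have
\begin{equation}\label{Pbound}
D^2P\ge8\mu I,\qquad|\nabla P|^2\le C\mu,\qquad \mu\ge e^{-1/3}>1/4 \ \text{ if } |X|\ge1 .
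\end{equation}
Define
$$\sigma(X)=\rho(X)+R(X,\rho(X)),\qquad\text{where } R(X,r)=S(X,r)-\eta(r)P(X).$$
Then $\sigma=\rho+O(\rho^2)$, and $\sigma=y$ on $K\cap B_{1/2}$. Since $\sigma-\sigma_k=O(\rho^{2k+2})$ for each $k$, the function $e^\sigma-1$ satisfies all the compatibility conditions.

\smallskip
\emph{Step 3: concavity.} Let $\xi$ be a unit vector, and let $R_\xi$ denote the derivative in $X$ with $r$ fixed. Evaluating at $r=\rho(X)$,
$$\sigma_\xi=(1+R_r)\rho_\xi+R_\xi,\qquad
\sigma_{\xi\xi}=(1+R_r)\rho_{\xi\xi}+R_{rr}\rho_\xi^2+2R_{r\xi}\rho_\xi+R_{\xi\xi}.$$
For small $r_0$ we have $|R_r|\le1/2$ on $K_{r_0}$, and so $\rho_\xi^2\le8\sigma_\xi^2+8R_\xi^2$. Together with \eqref{rhoconcave}, this gives a constant $C_0>0$ such that
$$\sigma_{\xi\xi}\le-\lambda+C_0\big(\sigma_\xi^2+R_\xi^2+R_{r\xi}^2\big)+R_{\xi\xi}.$$
Now $S_\xi$ and $S_{r\xi}$ are $O(r)$, and $\eta^2+(\eta')^2=(\zeta^2+4(\zeta')^2)\eta$, where the factor in parentheses tends to zero with $r$. We keep $C_0$ fixed and decrease $r_0$. Using \eqref{Pbound} we obtain
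$$2C_0(S_\xi^2+S_{r\xi}^2)+S_{\xi\xi}\le E,\qquad 2C_0(\eta^2+(\eta')^2)P_\xi^2-\eta P_{\xi\xi}\le-4\eta\mu .$$
Therefore $\sigma_{\xi\xi}\le C_0\sigma_\xi^2+(E-\lambda-4\eta\mu)$. The term in parentheses is nonpositive: if $|X|\le1$ then $E=0$, and if $|X|\ge1$ we use \eqref{Ebound} and $4\mu>1$. Hence $D^2\sigma\le C_0\nabla\sigma\otimes\nabla\sigma$ on $K_{r_0}$. It follows that
$$v=\frac{1-e^{-C_0\sigma}}{C_0},\qquad V(s)=(1-C_0s)^{-1/C_0}-1$$
satisfy $D^2v\le0$ and $V(v)=e^\sigma-1$. For small $r_0$ they have all the required properties.
\end{proof}

It suffices to prove Theorem \ref{main} for $\alpha\in(0,1)$. Fix such an $\alpha$, set $\Lambda=16/(1-\alpha)$, and let $M$, $\varphi$, $\psi$ be given by Lemma \ref{logcut}. For $j\ge1$ we define a width, a height and an amplitude by
\begin{equation}\label{scales}
d_j=2^{-j},\qquad \ell_j=M^{-j},\qquad \ve_j=M^{-j^2},
\end{equation}
and we put
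$$D_j=\{X : \ 5d_j\le x_1\le7d_j,\ \ |X|\le8d_j,\ \ y\ge0\}.$$
We can now state the main construction.

\begin{theorem}\label{construction}
There is $u_0\in C^\infty(\ov\Omega_0)$ with the following properties:
\begin{enumerate}
\item[(a)] $u_0>0$ in $\Omega_0$, while $u_0=0$ and $\nabla u_0=\nabla\rho\neq0$ on $\partial\Omega_0$.
\item[(b)] $u_0$ is $\alpha$-concave on $\Omega_0$.
\item[(c)] $u_0$ satisfies \eqref{compat} for all $k\ge1$.
\item[(d)] Uniformly on $D_j$, as $j\to\infty$,
$$\partial_1u_0=O(\ve_j),\qquad \partial_y\partial_1u_0=O(\ve_j/\ell_j),\qquad \partial_1^2u_0=\frac{\ve_j^2}{\ell_j}\big(\psi(y/\ell_j)+o(1)\big).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varphi_j(z)=\varphi(z/\ell_j)$. The derivative $\varphi_j'$ is supported in $(\ell_{j+1},\ell_j)$, so these supports are pairwise disjoint. Define functions $g_j(x_1)$ and $h_j(x_1)$, vanishing for $x_1\le4d_j$, by
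$$g_j'(x_1)=\theta(x_1/d_j-4),\qquad h_j''=(g_j')^2.$$
We let $x_1$ range over a bounded interval $I$ containing the projection of $\ov\Omega_0$. As $g_j'$ is nondecreasing with values in $[0,1]$, we have $0\le h_j'\le Cg_j'$ on $I$. For a large integer $J$, set
\begin{equation}\label{defp}
p(x_1,z)=\sum_{j\ge J}\Big(\ve_j\,\varphi_j(z)\,g_j(x_1)+\Lambda\ve_j^2\,z\,\varphi_j'(z)^2\,h_j(x_1)\Big).
\end{equation}
Since $\ve_j\le\ell_j\le d_j$, the $j$th term has $C^m(I\times\R)$ norm at most $C_m\ve_j\ell_j^{-m}$. So $p$ is smooth. It vanishes for $z\le0$, and hence to infinite order at $z=0$. We take $J$ so large that $|p_z|\le1/2$ and $|p_{zz}|\le1$.

We claim that, for $J$ large,
\begin{equation}\label{pconvex}
a^2\,\partial_1^2p+2ab\,\partial_1p_z+b^2p_{zz}\ge-\Big(\frac4{\Lambda z}+1\Big)b^2\qquad\text{for } z>0,\ a,b\in\R.
\end{equation}
Each term of \eqref{defp} is convex in $x_1$. If $z$ lies in none of the intervals $(\ell_{j+1},\ell_j)$ with $j\ge J$, then $\partial_1p_z=0$ and the claim is clear. If $z\in(\ell_{j+1},\ell_j)$, then
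$$\partial_1^2p\ge\Lambda\ve_j^2z(\varphi_j')^2(g_j')^2,\qquad
\partial_1p_z=\ve_j\varphi_j'\Big(g_j'+\Lambda\ve_j(\varphi_j'+2z\varphi_j'')h_j'\Big).$$
Here $\ve_j|\varphi_j'+2z\varphi_j''|\le C\ve_j/\ell_j$, which tends to zero. So for $J$ large we have $|\partial_1p_z|\le2\ve_j\varphi_j'g_j'$, and therefore $(\partial_1p_z)^2\le4\,\partial_1^2p/(\Lambda z)$. This gives \eqref{pconvex}. From now on $J$ is fixed.

With $v$ as in Proposition \ref{background}, define a smooth function $z=z(X)$ on $K_{r_0}$ by
\begin{equation}\label{defz}
z+p(x_1,z)=v(X).
\end{equation}
Then $\frac23v\le z\le2v$, and $z-v$ vanishes to infinite order on $\partial\Omega_0$. Thus $U=V(z)$, which is defined near $\partial\Omega_0$, satisfies all the compatibility conditions, and $\nabla U=\nabla\rho$ on $\partial\Omega_0$. Differentiating \eqref{defz} twice along $\xi$ gives
\begin{equation}\label{zsecond}
(1+p_z)z_{\xi\xi}=v_{\xi\xi}-\big(\xi_1^2\,\partial_1^2p+2\xi_1z_\xi\,\partial_1p_z+z_\xi^2p_{zz}\big).
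\end{equation}
By \eqref{pconvex} and $D^2v\le0$, we have $z_{\xi\xi}\le(8/(\Lambda z)+2)z_\xi^2$ where $z>0$. So for small $z>0$,
$$UU_{\xi\xi}-(1-\alpha)U_\xi^2\le\Big[VV'\Big(\frac8{\Lambda z}+2\Big)+VV''-(1-\alpha)(V')^2\Big]z_\xi^2 .$$
As $z\to0$ the bracket tends to $8/\Lambda-(1-\alpha)<0$. Hence there is $r_1\in(0,r_0)$ such that $U>0$ and $D^2U^\alpha\le0$ on $K_{r_1}\cap\Omega_0$.

To extend $U$ inwards, pick $s_0>0$ smaller than the minimum of $U^\alpha$ on $\{\rho=r_1\}$. Let $\Theta$ be a smooth, concave, nondecreasing function on $[0,\infty)$, equal to the identity near $0$ and constant on $[s_0,\infty)$. Define
$$u_0=\Theta(U^\alpha)^{1/\alpha}\ \text{ on } K_{r_1},\qquad u_0=\Theta(s_0)^{1/\alpha}\ \text{ on }\{\rho\ge r_1\}.$$
Then $u_0$ is smooth, $u_0=U$ near $\partial\Omega_0$, and $D^2u_0^\alpha\le0$ in $\Omega_0$. This proves (a), (b) and (c).

It remains to check (d). For large $j$, on $D_j$ we have $u_0=V(z)$, $z=O(d_j)$, and $v=y+O(y^2)$ depends only on $y$. The terms of \eqref{defp} with index $i<j$ vanish there, because $x_1<4d_i$. Those with $i\ge j$ have $g_i'=h_i''=1$ and $g_i''=0$, because $x_1\ge5d_i$. By \eqref{scales},
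$$\sum_{i>j}\frac{\ve_i}{\ell_i}=o\Big(\frac{\ve_j}{\ell_j}\Big),\qquad \sum_{i>j}\ve_i=o(\ve_j),\qquad \sum_{i>j}\frac{\ve_i^2}{\ell_i}=o\Big(\frac{\ve_j^2}{\ell_j}\Big),\qquad \sum_{i\ge j}\frac{\ve_i^2}{\ell_i^2}=o(\ve_j).$$
Writing $s=z/\ell_j$, we therefore have on $D_j$ that $p=o(\ell_j)$, $p_z=o(1)$ and
$$\partial_1p=\ve_j\big(\varphi(s)+o(1)\big),\qquad \partial_1p_z=\frac{\ve_j}{\ell_j}\big(\varphi'(s)+o(1)\big),\qquad \partial_1^2p=\frac{\ve_j^2}{\ell_j}\big(\Lambda s\varphi'(s)^2+o(1)\big).$$
Differentiating \eqref{defz} gives $(1+p_z)\partial_1z=-\partial_1p$, so $\partial_1z=-\ve_j(\varphi(s)+o(1))$. Differentiating this equation in $y$ gives $\partial_y\partial_1z=O(\ve_j/\ell_j)$. Finally, \eqref{zsecond} with $\xi=e_1$ gives
$$\partial_1^2z=\frac{\ve_j^2}{\ell_j}\big(2\varphi(s)\varphi'(s)-\Lambda s\varphi'(s)^2+o(1)\big)=\frac{\ve_j^2}{\ell_j}\big(\psi(s)+o(1)\big).$$
If $y\le2\ell_j$ then $z-y=o(\ell_j)$, and if $y\ge2\ell_j$ then $z\ge\ell_j$ for large $j$. As $\psi$ is supported in $(0,1)$, in both cases $\psi(s)=\psi(y/\ell_j)+o(1)$. Since $V'(z)=1+o(1)$ and $V''$ is bounded, (d) follows.
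\end{proof}

\section{Convexity breaking}\label{sectionbreak}

We now prove Theorem \ref{main}. Let $(\Omega_0,u_0)$ be as in Theorem \ref{construction}, so that (i) and (ii) hold. Theorem \ref{existence} provides the solution $(\Omega,u)$. By uniqueness we may assume that $k\ge8$, so that $u$ has four continuous derivatives in $(X,t)$ up to the boundary.

We have $\nabla u_0=e_n$ on the flat face. So in a fixed neighborhood of $(X,t)=(0,0)$, the set $\Omega$ is given by $y>w(x,t)$, where $w$ is of class $C^4$ and
$$w(x,0)=0,\qquad -2\le w_t\le-1/2 .$$
We work in this neighborhood throughout. Applying Taylor's theorem along the segments from $(x,0,0)$ to $(x,0,t)$ to $(x,y,t)$, we get
\begin{equation}\label{taylor}
|u-y|\le C(y^2+t),\qquad|\nabla u-e_n|\le C(|y|+t).
\end{equation}

\subsection{The time integral of the temperature}

We use the transformation of Duvaut \cite{Du}. Let $t_*(X)$ be the time at which $X$ melts. That is, $t_*=0$ for $y\ge0$, and $w(x,t_*(X))=y$ for $y\le0$. Define
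$$W(X,t)=\int_{t_*(X)}^tu(X,t')\,dt'.$$
Since $u(X,t_*(X))=0$ for $y\le0$, we have $\nabla W=\int_{t_*}^t\nabla u\,dt'$ everywhere, and $W$ is $C^1$ across $\{y=0\}$. For $y<0$, the same identity and \eqref{stefan} give $\nabla t_*=-\nabla u/|\nabla u|^2$ at $(X,t_*(X))$. Hence
\begin{equation}\label{hessW}
D^2W=\int_0^tD^2u\,dt'\quad\text{for } y>0,\qquad D^2W=\int_{t_*}^tD^2u\,dt'+\nu\otimes\nu\quad\text{for } y<0,
\end{equation}
where $\nu=\nabla u/|\nabla u|$ is the inward normal at $(X,t_*(X))$. In particular $D^2W$ is bounded and is $C^1$ up to the boundary on $\{y\le0\}$. On the free boundary, for $t>0$, we have $\nabla W=0$ and $D^2W=\nu\otimes\nu$.

Taking traces in \eqref{hessW}, we see that $W_t-\Delta W$ equals $u_0$ for $y>0$ and $-1$ for $y<0$. We remove this jump by setting
$$\tilde W=W-\tfrac12\min(y,0)^2 .$$
Extending $u_0$ by zero to $\{y<0\}$, we then have
\begin{equation}\label{eqW}
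\tilde W_t-\Delta\tilde W=u_0\quad\text{in the sense of distributions.}
\end{equation}
Moreover $D^2\tilde W$ is continuous across $\{y=0\}$, by \eqref{hessW} and the fact that $\nu=e_n$ there.

\subsection{A boundary estimate}

Let $j$ be large and let
$$t_0\in[\ell_j^2,M^2\ell_j^2]=[\ell_j^2,\ell_{j-1}^2].$$
We drop the index $j$ from $d_j$, $\ell_j$, $\ve_j$. In what follows $o(1)$ refers to $j\to\infty$, and both $o(1)$ and $C$ are uniform in $t_0$. Put $x_0=(6d,0,\dots,0)\in\R^{n-1}$ and $X_0=(x_0,w(x_0,t_0))$, let $\nu_0$ be the inward unit normal of $\Omega_{t_0}$ at $X_0$, and define
$$Q=\{(X,t) :\ |X-X_0|<d,\ \ 0<t<t_0,\ \ y>w(x,t)\}.$$
In $Q$ we have $y\ge-2M^2\ell^2$, and $X\in D_j$ whenever $y\ge0$.

\begin{lemma}\label{barrier}
Let $f\in C_c^\infty((0,1))$ and $\kappa\ge0$ be independent of $j$. Let $Z$ be continuous on $\ov Q$ and differentiable in $X$ at $(X_0,t_0)$, and suppose that:
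\begin{enumerate}
\item[(a)] $Z_t-\Delta Z\ge\ell^{-2}\big(f(y/\ell)-\kappa-o(1)\big)$ in $Q$, in the sense of distributions.
\item[(b)] $Z\ge0$ on $\{y=w(x,t)\}$ and on $\{t=0\}$, and $Z(X_0,t_0)=0$.
\item[(c)] $Z\ge-\ve^{-3}$ on $\ov Q$.
\end{enumerate}
Then
$$\ell\,Z_{\nu_0}(X_0,t_0)\ge H^f_s(0,t_0/\ell^2)-2e^{M^2}\kappa-o(1).$$
\end{lemma}

\begin{proof}
We build a barrier using $u$ itself as the normal coordinate. Write $\tau=t/\ell^2\le M^2$ and $L=\ell^2(\partial_t-\Delta)$, and consider
$$A_1=H^f(u/\ell,\tau),\qquad A_2=2e^\tau(1-e^{-u/\ell}),\qquad A_3=e^{n\tau}\Big(\cosh\frac{|X-X_0|}\ell-1\Big).$$
By \eqref{taylor} we have $|\nabla u|^2=1+o(1)$ in $Q$. Also $f(u/\ell)=f(y/\ell)+o(1)$. Indeed, if $|y|\le2\ell$ then $|u-y|\le C\ell^2$, while if $y\ge2\ell$ then $u\ge\ell$ and both values of $f$ are zero. Since $u_t=\Delta u$, for large $j$ we have
\begin{align*}
LA_1&=f(u/\ell)+(1-|\nabla u|^2)H^f_{ss}=f(y/\ell)+o(1),\\
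LA_2&=2e^\tau\big(1-e^{-u/\ell}+|\nabla u|^2e^{-u/\ell}\big)\ge1,\\
LA_3&\ge-ne^{nM^2},
\end{align*}
where the last line uses $\Delta\cosh|X|\le n\cosh|X|$. By (a), there is a sequence of positive numbers $\kappa_j\to0$ such that
$$A=A_1-(\kappa+\kappa_j)A_2-\ell A_3$$
satisfies $L(Z-A)\ge0$ in $Q$.

On the free boundary $A_1=A_2=0$, and at $t=0$ we have $A_1=0$. So $A\le0\le Z$ on these parts of $\partial Q$. On $\{|X-X_0|=d\}$, since $d/\ell\ge2^j$,
$$A\le C-M^{-j}(\cosh2^j-1)\le-M^{3j^2}=-\ve^{-3}\le Z$$
for large $j$. The minimum principle holds for continuous distributional supersolutions, by mollification, and gives $Z\ge A$ on $\ov Q$. Both functions vanish at $(X_0,t_0)$, and so does $\nabla A_3$. Hence at this point
$$\ell Z_{\nu_0}\ge\ell A_{\nu_0}=|\nabla u|\Big(H_s^f(0,t_0/\ell^2)-2e^{t_0/\ell^2}(\kappa+\kappa_j)\Big),$$
and the lemma follows.
\end{proof}

\subsection{Slope and curvature of the free boundary}

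We apply Lemma \ref{barrier} twice. First take
$$Z=\pm\frac{\partial_1W}{\ve\ell^2}=\pm\frac{\partial_1\tilde W}{\ve\ell^2}.$$
By \eqref{eqW} and Theorem \ref{construction}(d), condition (a) holds with $f=0$ and $\kappa=C$. The function $Z$ vanishes on the free boundary and at $t=0$, and $|Z|\le C/(\ve\ell^2)\le\ve^{-3}$ for large $j$. Since $D^2W=\nu_0\otimes\nu_0$ at $(X_0,t_0)$, the lemma gives $|\nu_0\cdot e_1|\le C\ve\ell$. Hence the slope $\delta=\partial_1w(x_0,t_0)$ satisfies
\begin{equation}\label{slope}
|\delta|\le C\ve\ell .
\end{equation}

Next let $\xi=e_1+\delta e_n$, a constant vector which is tangent to $\partial\Omega_{t_0}$ at $X_0$, and take
$$Z=\frac{\tilde W_{\xi\xi}+\delta^2}{\ve^2\ell}.$$
This is continuous on $\ov Q$, and $|Z|\le C/(\ve^2\ell)\le\ve^{-3}$ for large $j$. For $y<0$ the numerator equals $W_{\xi\xi}$. So on the free boundary it equals $(\nu\cdot\xi)^2$, which is nonnegative and vanishes at $(X_0,t_0)$. At $t=0$ it equals $\delta^2$. Thus (b) and (c) hold.

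To verify (a), note that the extension of $u_0$ by zero is continuous, and its $y$-derivative jumps by $1$ across $\{y=0\}$. Its distributional derivative $(u_0)_{\xi\xi}$ is therefore the pointwise one plus $\delta^2$ times surface measure on $\{y=0\}$, and this extra term is nonnegative. For $y>0$, Theorem \ref{construction}(d) and \eqref{slope} give
$$(u_0)_{\xi\xi}=\partial_1^2u_0+2\delta\,\partial_y\partial_1u_0+\delta^2\partial_y^2u_0=\frac{\ve^2}\ell\big(\psi(y/\ell)+o(1)\big)+O(\ve^2).$$
For $y<0$, both $(u_0)_{\xi\xi}$ and $\psi(y/\ell)$ vanish. By \eqref{eqW}, condition (a) holds with $f=\psi$ and $\kappa=0$. Since $t_0/\ell^2\ge1$, Lemmas \ref{barrier} and \ref{logcut} show that, for large $j$,
\begin{equation}\label{third}
W_{\xi\xi\nu_0}(X_0,t_0)\ge\ve^2/5 .
\end{equation}

This third derivative measures curvature. On $\partial\Omega_{t_0}$ we have $W_{\xi\nu_0}=(\nu\cdot\xi)(\nu\cdot\nu_0)$, where $\nu=(-\nabla w,1)/\sqrt{1+|\nabla w|^2}$. Differentiate this identity along the curve $x_1\mapsto(x,w(x,t_0))$, whose velocity at $X_0$ is $\xi$. As $\nu_0\cdot\xi=0$, we obtain
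$$W_{\xi\xi\nu_0}(X_0,t_0)=\partial_1\nu\cdot\xi=-\frac{\partial_1^2w(x_0,t_0)}{\sqrt{1+|\nabla w(x_0,t_0)|^2}}.$$
By \eqref{third}, $\partial_1^2w(x_0,t_0)<0$. Near $X_0$ the set $\Omega_{t_0}$ is the region above the graph of $w(\cdot,t_0)$, so it is not convex.

We have shown that there is $j_0$ such that $\Omega_t$ is non-convex whenever $t\in[\ell_j^2,\ell_{j-1}^2]$ for some $j>j_0$. These intervals cover $(0,\ell_{j_0}^2]$, and we take $T\le\ell_{j_0}^2$. Finally, $\Omega_t$ is the increasing union of the sets $\{u(\cdot,t)>c\}$ as $c\downarrow0$, so these sets cannot all be convex. Theorem \ref{main} is proved. \qed

\section{Permanent loss of convexity in thin domains}\label{sectionthin}

Let $\Omega_0$ be a bounded domain and let $u_0$ be continuous on $\R^n$, positive in $\Omega_0$ and zero elsewhere. The \emph{weak solution} is defined through the obstacle problem
$$\min\big(W,\ W_t-\Delta W-u_0-\chi_{\Omega_0}+1\big)=0 \ \text{ on }\R^n\times(0,\infty),\qquad W(\cdot,0)=0,$$
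by setting $u=W_t$ and $\Omega_t=\{W(\cdot,t)>0\}$ for $t>0$. For a classical solution, $W$ is the time integral of $u$, as in Section \ref{sectionbreak}. We use the following standard facts \cite{Du,FK,F}. There is a unique solution $W$. It is continuous, has bounded support on bounded time intervals, and $W_t$ and $D^2W$ are locally in $L^p$ for all $p<\infty$. Moreover $u\ge0$, $\Omega_t\supset\Omega_0$, and
$$u-\Delta W+\chi_{\Omega_t}=u_0+\chi_{\Omega_0}\quad\text{almost everywhere.}$$
In particular the sets $\Omega_t$ increase, with $\Omega_t=\bigcup_{s<t}\Omega_s$. For almost every $s>0$ and all smooth $\Phi$,
\begin{equation}\label{weak}
\int u(\cdot,s)\Phi+\int_{\Omega_s}\Phi-\int W(\cdot,s)\Delta\Phi=\int_{\Omega_0}(1+u_0)\Phi .
\end{equation}

In a thin domain, the heat in each vertical fiber is used up before it can spread sideways. The next proposition turns this into an obstruction to convexity.

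\begin{proposition}\label{thin}
Let $K\subset\R^n$ be a bounded convex domain containing the origin, and let $K'$ be its projection to $\R^{n-1}$. Let $v\in C(\ov K)$ be positive in $K$ and zero on $\partial K$. Suppose that
$$m(x)=\int_{\{y\,:\,(x,y)\in K\}}\big(1+v(x,y)\big)\,dy$$
is not concave on $K'$. Then there are $\ve_0,C_1>0$ such that, for $0<\ve<\ve_0$, the weak solution with data
$$\Omega_0=\{(x,y):(x,y/\ve)\in K\},\qquad u_0(x,y)=v(x,y/\ve)$$
has $\Omega_t$ non-convex for every $t\ge C_1\ve^2$.
\end{proposition}

\begin{proof}
Since $m$ is continuous and not concave, there are $\bar x$ and $e$ with $\bar x\pm e\in K'$ and $m(\bar x+e)+m(\bar x-e)>2m(\bar x)$. Let $\eta\ge0$ be a smooth bump function supported in a small neighborhood of $\bar x$, and put
$$\Phi_0(x)=\eta(x+e)+\eta(x-e)-2\eta(x).$$
Then $c_0:=\int m\Phi_0\,dx>0$, whereas $\int g\Phi_0\,dx\le0$ for every concave function $g$ on $K'$.

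Suppose that $\Omega_t$ is convex for some $t>0$. Below, $s$ ranges over the times in $(0,t)$ for which \eqref{weak} holds, and $C$ is independent of $\ve$, $s$ and $t$. Taking $\Phi=1$ in \eqref{weak} gives
\begin{equation}\label{mass}
\int u(\cdot,s)+|\Omega_s|=\ve\int_{K'} m\,dx.
\end{equation}
Hence $|\Omega_t|\le C\ve$. The convex set $\Omega_t$ contains a disk in $\{y=0\}$ which does not depend on $\ve$, and it contains the cone joining this disk to any of its points. Therefore $|y|\le C\ve$ on $\Omega_t$. Taking $\Phi=y^2$ in \eqref{weak} and using \eqref{mass}, we obtain
$$2\int W(\cdot,s)\le\int_{\Omega_s}\big(1+u(\cdot,s)\big)y^2\le C\ve^3 .$$
By \eqref{mass}, $\int u(\cdot,s)$ is nonincreasing in $s$, and so
$$\int u(\cdot,s)\le\frac1s\int W(\cdot,s)\le\frac{C\ve^3}s .$$
Now take $\Phi=\Phi_0(x)$ in \eqref{weak} and let $s\uparrow t$. This gives
$$\int_{\Omega_t}\Phi_0\ge c_0\ve-C\ve^3\Big(1+\frac1t\Big).$$
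On the other hand, the length of the fiber of the convex set $\Omega_t$ over $x$ is a concave function of $x\in K'$, so the left side is nonpositive. This is impossible if $\ve$ is small and $t\ge C_1\ve^2$ with $C_1$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
For small $a>0$, let
$$q_a(x,y)=1-\sqrt{|x|^2+a^2}-\sqrt{y^2+a^2},\qquad K=\{q_a>0\},\qquad v=G(q_a).$$
The function $q_a$ is real analytic, with $q_a<1$ and $D^2q_a<0$. As $a\to0$, the corresponding function $m$ converges pointwise on $\{|x|<1\}$ to
$$2(1-|x|)+2\int_0^{1-|x|}G(s)\,ds .$$
Since $G$ is strictly increasing, this limit is strictly convex along the segment from $e_1/4$ to $3e_1/4$. So we can fix $a$ for which $m$ is not concave. Apply Proposition \ref{thin} with $\ve<\ve_0$ so small that $C_1\ve^2\le t_0$, and set $q(x,y)=q_a(x,y/\ve)$.
\end{proof}

We end with an explicit concave example. Let $K=B_1$ and $v=b(1-|X|^2)$ for a constant $b>0$. With $r=|x|$ we have $m=2(1-r^2)^{1/2}+\frac43b(1-r^2)^{3/2}$, whose second derivative at $r=\sqrt3/2$ is $4b-16$. Thus for $b>4$ and $\ve$ small, the quadratic temperature $u_0=b(1-|x|^2-y^2/\ve^2)$ on the ellipsoid $\{|x|^2+y^2/\ve^2<1\}$ produces a liquid region which is non-convex for all $t\ge C_1\ve^2$.

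\end{document}
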